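\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\ms}{\mathsf m}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ome}{\omega}
\DeclareMathOperator{\sech}{sech}

\title[Sharp mass thresholds for the NLS on a star graph]{Sharp mass thresholds for NLS ground states on a star graph with an arbitrary selfadjoint vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

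\begin{document}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation $i\partial_t\Psi=H\Psi-|\Psi|^{2\mu}\Psi$, $0<\mu\le2$, on a star graph, and we determine the masses at which the constrained energy has a minimizer. For an attractive $\delta$ vertex with at least three edges, a minimizer exists if and only if $m\le m_c$, and we compute $m_c$. We obtain this from a necessary and sufficient condition that covers every selfadjoint vertex coupling. For $\mu<2$ the masses without a minimizer always form an interval, which may be empty, unbounded, or a bounded window. Unless the vertex can carry a soliton at no cost, its endpoints are fixed by the signs of the linear reflection coefficients, up to factors depending on $\mu$ alone. If $H\ge0$ and $\mu\le1$ this linear criterion is exact. For $\mu=2$ we compute the critical mass of every coupling and characterize existence below, at and above it. The proofs rest on an explicit formula for the least energy at given mass and given vertex values.
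\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the minimization of the focusing NLS energy at fixed mass on a star graph. Our aim is to find exactly for which masses, and for which interactions at the vertex, the minimum is attained.

A star graph $\GG$ consists of $N$ half-lines with a common origin. A function on $\GG$ is a vector $\Psi=(\psi_1,\dots,\psi_N)$ of functions on $\RE^+$. The spaces $L^p$, $H^1$, $H^2$ are the direct sums of the corresponding spaces on the edges, with no condition at the vertex. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ for the $L^2$ norm. For $z\in\CO^N$, $|z|$ is the Euclidean norm and $|z|_\infty=\max_j|z_j|$.

The selfadjoint realizations of $-d^2/dx^2$ on $\GG$ are labelled by a subspace $X\subset\CO^N$, with orthogonal projection $P$, and a selfadjoint operator $\Lambda$ on $X$ (see \cite{KS} and \cite[Th.~1.4.4]{BK}):
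\[
\mathcal D(H)=\{\Psi\in H^2:\ \Psi(0)\in X,\ P\Psi'(0)=\Lambda\Psi(0)\},\qquad H\Psi=-\Psi''.
\]
We set $Q(z)=\langle z,\Lambda z\rangle$. The equation
\begin{equation}\label{nls}
i\partial_t\Psi=H\Psi-|\Psi|^{2\mu}\Psi,\qquad 0<\mu\le2,
\end{equation}
has mass $M[\Psi]=\|\Psi\|^2$ and energy
\[
E[\Psi]=E^0[\Psi]+\frac12Q(\Psi(0)),\qquad
E^0[\Psi]=\frac12\|\Psi'\|^2-\frac1{2\mu+2}\|\Psi\|_{2\mu+2}^{2\mu+2},
\]
defined on $\EE=\{\Psi\in H^1:\Psi(0)\in X\}$. A \emph{ground state} of mass $m>0$ is a minimizer for
\[
-\nu(m)=\inf\{E[\Psi]:\ \Psi\in\EE,\ M[\Psi]=m\}.
\]
For $\mu>2$ this infimum is $-\infty$, so the range in \eqref{nls} is the whole relevant one.

The reference object is the soliton on the line,
\[
\phi_\ome(x)=\sigma_\ome\sech^{1/\mu}(\mu\sqrt\ome\,x),\qquad \sigma_\ome=[(\mu+1)\ome]^{\frac1{2\mu}}.
\]
Put $c_\mu=(\mu+1)^{1/\mu}/\mu$ and $J(b)=\int_b^1(1-t^2)^{\frac1\mu-1}dt$. The mass of $\phi_{\ka^2}$ is
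\[
\ms(\ka)=2c_\mu J(0)\,\ka^{\frac{2-\mu}\mu}.
\]
For $\mu<2$ we use $\ka>0$ to label the mass, and we set $\gamma=\frac{2+\mu}{2-\mu}$. For $\mu=2$ all solitons have mass $m_\RE=\pi\sqrt3/2$.

The most studied coupling is the $\delta$ vertex of strength $\al$, for which $X=\CO(1,\dots,1)$ and $Q(z)=\al|z_1|^2$. For $\al<0$, Adami, Cacciapuoti, Finco and Noja \cite{ACFN14} proved that a ground state exists when $\mu<2$ and $m\le m^*=\ms(|\al|/N)$, and when $\mu=2$, $N\ge2$ and $m<m_\RE$. They identified it with the symmetric stationary state, called the $N$-tail state, and observed that $m^*$ is not optimal. The results of \cite{CFN,Cac}, which hold on general graphs with potentials, enlarge the subcritical range to $m<\gamma^{\frac{2-\mu}{2\mu}}m^*$. For $N\ge3$ and $\mu<2$ it is shown in \cite{ACFN16} that there is no ground state of large mass, although the $N$-tail state remains a local minimizer. For a nonlinear vertex term $-|\psi_1(0)|^q/q$, with $2<q<4$ and $q\ne\mu+2$, the existence of a sharp threshold was proved in \cite{ABD}.

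Other couplings have been treated one at a time. We mention point interactions on the line \cite{ANV,ABNR,ABG}, and the half-line with a Robin condition, which was solved completely by Boni and Carlone \cite{BC}; see also the survey \cite{ABR}. General selfadjoint conditions are considered in \cite{DGS} for the defocusing equation. We know of no earlier classification for the focusing one.

Our first result is the optimal form of the main theorem of \cite{ACFN14}.

\begin{theorem}\label{t:delta}
Consider the $\delta$ vertex with $\al<0$ and $N\ge3$. If $0<\mu<2$, the equation
\begin{equation}\label{beq}
1+\frac{\mu^2}{2-\mu}\,\frac{b(1-b^2)^{1/\mu}}{J(b)}=\Big(\frac{NJ(b)}{2J(0)}\Big)^{\frac{2\mu}{2-\mu}}
\end{equation}
has exactly one solution $b\in(0,1)$, and
\[
m_c:=Nc_\mu\Big(\frac{|\al|}{Nb}\Big)^{\frac{2-\mu}\mu}J(b)>\gamma^{\frac{2-\mu}{2\mu}}m^*.
\]
If $\mu=2$, set $m_c=m_\RE$. In both cases a ground state of mass $m$ exists if and only if $m\le m_c$, and up to a phase it is the $N$-tail state. For $\mu=1$,
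\begin{equation}\label{cubic}
m_c=\frac{12+4\sqrt{3(N^2-1)}}{N^2-4}\,|\al|.
\end{equation}
\end{theorem}

For the cubic equation on three edges, the bounds of \cite{ACFN14} and \cite{Cac} are about $1.33|\al|$ and $2.31|\al|$, whereas $m_c\approx6.32|\al|$.

Th.~\ref{t:delta} comes from a classification valid for all couplings. To state it we need some functions on $\CO^N$ that do not depend on the coupling. Let
\[
T_\ome(s)=\int_0^st\sqrt{\ome-\frac{t^{2\mu}}{\mu+1}}\,dt,\qquad 0\le s\le\sigma_\ome .
\]
For $|z|_\infty\le\sigma_\ome$ let
\[
A^-_\ome(z)=\sum_{j=1}^NT_\ome(|z_j|),\qquad
A^+_\ome(z)=A^-_\ome(z)+2T_\ome(\sigma_\ome)-2T_\ome(|z|_\infty).
\]
For $z\ne0$ define $\ome_z$ by $\sigma_{\ome_z}=|z|_\infty$, and set
\begin{equation}\label{F}
F_m(z)=\inf_{\ome\ge\ome_z}\max\Big\{A^+_\ome(z)-\frac{\ome m}2,\ \sup_{\ome'\ge\ome}\Big(A^-_{\ome'}(z)-\frac{\ome'm}2\Big)\Big\}.
\end{equation}
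We shall see that $F_m(z)$ is the infimum of $E^0$ at mass $m$ and vertex value $z$. Finally let
\[
K(z)=2F_{\ms(1)}(z)+\frac{\ms(1)}\gamma\quad(\mu<2),\qquad D(z)=|z|^2-2|z|_\infty^2 .
\]

The linear problem enters through the set
\[
\LL=\{\ka>0:\ \ka D(z)+Q(z)\ge0\ \text{ for all }z\in X\}.
\]
By Lem.~\ref{l:lin}, $\ka\in\LL$ if and only if $\Lambda+\ka>0$ and none of the numbers
\[
r_j(\ka)=2\ka\langle Pe_j,(\Lambda+\ka)^{-1}Pe_j\rangle-1,\qquad j=1,\dots,N,
\]
is positive. Here $e_j$ is the standard basis of $\CO^N$. The $r_j(\ka)$ are the reflection coefficients of the vertex, that is, the diagonal entries of its scattering matrix, at the imaginary momentum $i\ka$.

We call $z\in\CO^N$ a \emph{pair} if it has exactly two nonzero components and these have equal modulus. We call the vertex \emph{permeable} if $Q(z)\le0$ for some pair $z\in X$. In that case a whole soliton can be laid across the vertex at no cost.

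\begin{theorem}\label{t:sub}
Let $0<\mu<2$, let the coupling be arbitrary, and let $\II$ be the set of $\ka>0$ for which there is no ground state of mass $\ms(\ka)$.
\begin{enumerate}[i)]
\item The set $\II$ is an interval, possibly empty, and
\begin{equation}\label{exact}
\II=\{\ka>0:\ \ka K(z)+Q(z)>0\ \text{ for all }z\in X\setminus\{0\}\}.
\end{equation}
\item One has $\II\subset\LL$. If the vertex is permeable, $\II=\emptyset$. Otherwise $\ka\in\II$ whenever $[\eta_-\ka,\eta_+\ka]\subset\LL$, where
\[
\eta_-=\frac{\theta}{\sqrt{\gamma(1+\theta^2)}},\quad
\theta=2\int_0^1t\sqrt{1-t^{2\mu}}\,dt,\quad
\eta_+=\begin{cases}1&\mu\le1,\\ 2^{\frac\mu{2-\mu}}&\mu>1.\end{cases}
\]
\item If $\mu\le1$ and $\ka_0\in\II$, then $\II\cap[\ka_0,\infty)=\LL\cap[\ka_0,\infty)$.
\item If $\mu>1$ and $\LL$ is not a single point, then $\II$ is open, and its closure in $(0,\infty)$ lies in the interior of $\LL$.
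\end{enumerate}
\end{theorem}

Thus, as the mass grows, ground states can disappear at most once and appear at most once. Both transitions can occur for the same vertex, see Remark~\ref{r:window}. By ii), a vertex that is not permeable has no ground states of large mass exactly when $\LL$ is unbounded. It has none of small mass exactly when $\LL$ accumulates at $0$.

In general the endpoints of $\II$ are given by the finite-dimensional problem \eqref{exact} rather than by a closed formula. We do not claim that $\eta_-$, or $\eta_+$ for $\mu>1$, is optimal. When $H\ge0$, which is equivalent to $\Lambda\ge0$, the answer is more explicit.

\begin{corollary}\label{c:pos}
Let $\Lambda\ge0$ and let the vertex be not permeable. Then $\LL=\{\ka>0:\ka\le\ell\}$ for some $\ell\in[0,\infty]$.
\begin{enumerate}[i)]
\item If $\mu\le1$, a ground state of mass $\ms(\ka)$ exists if and only if $\max_jr_j(\ka)>0$. The same holds for $1<\mu<2$ if $\ell\in\{0,\infty\}$.
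\item If $1<\mu<2$ and $0<\ell<\infty$, there is $\tilde m\in(\frac12\ms(\ell),\ms(\ell))$ such that a ground state of mass $m$ exists if and only if $m\ge\tilde m$.
\end{enumerate}
\end{corollary}

The case $N=1$ of Cor.~\ref{c:pos}, and with it the change of behavior at $\mu=1$, goes back to \cite{BC}. For the critical power we prove the following.

\begin{theorem}\label{t:crit}
Let $\mu=2$, let the coupling be arbitrary, and set
\begin{equation}\label{mX}
m_X=2\min\{A_1^+(z):\ z\in X,\ |z|_\infty\le\sigma_1\}.
\end{equation}
Then $m_\RE/2\le m_X\le m_\RE$, and $m_X=m_\RE$ if and only if $\max_jP_{jj}\le1/2$. Moreover:
\begin{enumerate}[i)]
\item If $m>m_X$, then $\nu(m)=\infty$.
\item If $m<m_X$, a ground state exists if and only if $\Lambda$ has a negative eigenvalue.
\item If $m=m_X$ and $\Lambda\ge0$, a ground state exists if and only if the minimum \eqref{mX} is attained at some $z\ne0$ with $\Lambda z=0$.
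\item If $m=m_X$ and $\Lambda$ has a negative eigenvalue, a ground state exists if and only if $Q^2/F_m$ attains a finite maximum on $\{z\in X:Q(z)<0\}$. This is always the case if $\LL$ is unbounded, in particular if $\max_jP_{jj}<1/2$.
\end{enumerate}
\end{theorem}

In iv) the quotient is understood to be $+\infty$ where $F_m=0$.

Let $\MM$ be the set of ground states of a given mass. We call it \emph{orbitally stable} if for every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property: a solution of \eqref{nls} that is continuous in $\EE$, conserves $M$ and $E$, and starts within $H^1$-distance $\varepsilon'$ of $\MM$, stays within distance $\varepsilon$ of $\MM$.

\begin{corollary}\label{c:stab}
If $\MM$ is nonempty and compact in $H^1$, it is orbitally stable. This applies to every $m\le m_c$ in Th.~\ref{t:delta}. If $\mu<2$ and the vertex is not permeable, it applies to all masses at which ground states exist, with at most two exceptions.
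\end{corollary}

For the $\delta$ vertex stability is not new, see \cite{ACFN14,ACFN16} and the references in \cite{ABD}.

Several of our tools are known. The comparison of $-\nu(m)$ with the energy of a soliton at infinity comes from \cite{ACFN14,AST16}. The reduction to pieces of solitons appears in \cite[Th.~4.1]{AST15} and \cite{ACFN16}, and a duality between energy and action levels in \cite{DST}. Lem.~\ref{l:basic} uses the classical device of Sz.-Nagy \cite{Nagy}. The new ingredients are formula \eqref{F} and the comparison between $K$ and $D$.

Section~\ref{sec2} collects preliminary facts. In Section~\ref{sec3} we minimize the energy at given vertex values. Ths.~\ref{t:sub} and \ref{t:crit} and the corollaries are proved in Section~\ref{sec4}. Section~\ref{sec5} contains the proof of Th.~\ref{t:delta} and some examples.

\section{Preliminaries}\label{sec2}

\subsection{Reflection coefficients}

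\begin{lemma}\label{l:lin}
The set $\LL$ is an interval, closed in $(0,\infty)$. One has $\ka\in\LL$ if and only if $\Lambda+\ka>0$ and $r_j(\ka)\le0$ for all $j$. If $\LL$ has more than one point and $\ka\in(0,\infty)$ is an endpoint of $\LL$, there is $z\in X$ with $\ka D(z)+Q(z)=0$ and $D(z)\ne0$.
\end{lemma}

\begin{proof}
The inequalities defining $\LL$ are affine in $\ka$, which gives the first claim. They can be written as
\begin{equation}\label{lin}
\langle z,(\Lambda+\ka)z\rangle\ge2\ka|z_j|^2,\qquad z\in X,\quad j=1,\dots,N,
\end{equation}
and so they force $\Lambda+\ka>0$. Since $z_j=\langle Pe_j,z\rangle$, the Cauchy--Schwarz inequality for the form of $\Lambda+\ka$ shows that \eqref{lin} is then equivalent to $r_j(\ka)\le0$.

Let $\ka$ be an endpoint. There is $j$ such that $r_j(\ka)=0$ and $r_j$ is not constant, for otherwise a neighborhood of $\ka$ would lie in $\LL$. If $\la_i$ are the eigenvalues of $\Lambda$, then $r_j+1=\sum_iw_i/(1+\la_i/\ka)$ with $w_i\ge0$. Hence $r_j$ is a strictly convex function of $1/\ka$. As $r_j\le0$ at other points of $\LL$, it follows that $r_j'(\ka)\ne0$.

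Take $z=(\Lambda+\ka)^{-1}Pe_j$. It gives equality in \eqref{lin} for the index $j$, so $|z_j|=|z|_\infty$ and $\ka D(z)+Q(z)=0$. Finally $2Q(z)=r_j'(\ka)\ne0$.
\end{proof}

\subsection{Mass and energy of soliton pieces}

Set $S_\ome=E^0+\frac\ome2M$, and use the same symbol on the half-line and on the line. If $|\psi|\le\sigma_\ome$, then
\begin{equation}\label{squares}
S_\ome[\psi]=\frac12\int\big(|\psi'|^2+T_\ome'(|\psi|)^2\big)\,dx,
\end{equation}
where $T'_\ome=\partial_sT_\ome$. The soliton satisfies $|\phi_\ome'|=T_\ome'(\phi_\ome)$.

For $\xi\ge0$, the functions $\phi_\ome(x+\xi)$ and $\phi_\ome(x-\xi)$ on $\RE^+$ are called the \emph{tail} and the \emph{bump} with vertex value $s=\phi_\ome(\xi)$. Together they make up one soliton. Taking $\phi_\ome$ as the variable of integration, one finds that the tail has $S_\ome=T_\ome(s)$ and mass
\begin{equation}\label{tailmass}
2\partial_\ome T_\ome(s)=c_\mu\ome^{\frac1\mu-\frac12}J(b),\qquad\text{where } s=\sigma_\ome(1-b^2)^{\frac1{2\mu}},
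\end{equation}
that is, $b=\tanh(\mu\sqrt\ome\,\xi)$. In particular $T_\ome(s)$ is $C^1$ up to $s=\sigma_\ome$. The whole soliton has $S_\ome=d(\ome):=2T_\ome(\sigma_\ome)$ and mass $2d'(\ome)=\ms(\sqrt\ome)$.

For $z\ne0$ and $\ome\ge\ome_z$, let $\Phi^-_{z,\ome}$ be the function whose $j$-th component is $z_j/|z_j|$ times the tail with vertex value $|z_j|$, or zero if $z_j=0$. Let $\Phi^+_{z,\ome}$ be obtained from it by replacing the tail with the bump on one edge where $|z_j|=|z|_\infty$. Then
\begin{equation}\label{Phi}
\Phi^\pm_{z,\ome}(0)=z,\qquad S_\ome[\Phi^\pm_{z,\ome}]=A^\pm_\ome(z),\qquad M[\Phi^\pm_{z,\ome}]=2\partial_\ome A^\pm_\ome(z).
\end{equation}

Let $E_\RE(m)$ be the infimum of $E^0$ at mass $m$ on the line. It is classical that
\[
E_\RE(\ms(\ka))=E^0[\phi_{\ka^2}]=-\frac{\ka^2\ms(\ka)}{2\gamma}\qquad(\mu<2).
\]
For $\mu=2$, $E_\RE(m)$ equals $0$ if $m\le m_\RE$ and $-\infty$ otherwise. A compactly supported function on the line can be placed inside one edge, so
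\begin{equation}\label{upper}
-\nu(m)\le E_\RE(m).
\end{equation}
Until the end of Section~\ref{sec3} we assume $m\le m_\RE$ when $\mu=2$. We set
\[
B(\ome)=d(\ome)-\frac{\ome m}2-E_\RE(m),\qquad\text{so that}\qquad 2B'(\ome)=\ms(\sqrt\ome)-m.
\]
If $\mu<2$ and $m=\ms(\ka)$, then $B$ is strictly convex with minimum $B(\ka^2)=0$. If $\mu=2$, then $B(\ome)=\ome(m_\RE-m)/2$. In both cases $B\ge0$.

\subsection{Shape of the ground states}

\begin{lemma}\label{l:shape}
A ground state $\Psi$ belongs to $\mathcal D(H)$, has $z=\Psi(0)\ne0$, and is of the form $\Phi^+_{z,\ome}$ or $\Phi^-_{z,\ome}$. If $|z_j|=|z|_\infty$ for at least three indices, then $\Psi=\Phi^-_{z,\ome}$.
\end{lemma}

\begin{proof}
By the Lagrange multiplier rule, $\Psi\in\mathcal D(H)$ and $H\Psi-|\Psi|^{2\mu}\Psi=-\ome\Psi$ for some real $\ome$. On each edge the quantities $\operatorname{Im}(\overline{\psi_j}\psi_j')$ and $|\psi_j'|^2-\ome|\psi_j|^2+|\psi_j|^{2\mu+2}/(\mu+1)$ are constant, hence zero. It follows that $\ome>0$ and that every nonzero component is a tail or a bump, up to a phase. In particular $z\ne0$.

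Pairing the equation with $\Psi$, and doing the same for $\phi_\ome$, we get from \eqref{upper} and $B\ge0$
\[
\frac{\mu}{2\mu+2}\|\Psi\|_{2\mu+2}^{2\mu+2}=E[\Psi]+\frac{\ome m}2\le d(\ome)=\frac\mu{2\mu+2}\int_\RE\phi_\ome^{2\mu+2}dx .
\]
Suppose that one component is a bump with vertex value $s<\sigma_\ome$. Then the remaining components, taken together, have $L^{2\mu+2}$ norm at most that of the tail with vertex value $s$. So they are zero or tails with vertex values at most $s$, and at most one of these values equals $s$.
\end{proof}

\subsection{Compactness}

The next lemma is a standard consequence of the Brezis--Lieb lemma \cite{BL}; compare \cite{AST16,ABD}.

\begin{lemma}\label{l:comp}
Let $\Psi_n\in\EE$ be bounded in $H^1$, with $M[\Psi_n]\to m$ and $E[\Psi_n]\to-\nu(m)$. If $\Psi_n(0)\not\to0$, a subsequence converges in $H^1$ to a ground state.
\end{lemma}

\begin{proof}
For $t>1$ and $\Phi\ne0$ one has $E[t\Phi]<t^2E[\Phi]$. Therefore
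\begin{equation}\label{subadd}
E[\Phi]>-\frac{M[\Phi]}m\,\nu(m)\qquad\text{if }\Phi\in\EE,\ 0<M[\Phi]<m.
\end{equation}
Along a subsequence, $\Psi_n\to\Psi$ weakly in $H^1$ and locally uniformly, with $\Psi\in\EE$ and $\Psi(0)\ne0$. By weak convergence and the Brezis--Lieb lemma,
\[
M[\Psi_n-\Psi]\to m-M[\Psi],\qquad E[\Psi_n]=E[\Psi]+E[\Psi_n-\Psi]+o(1).
\]
If $M[\Psi]<m$, applying \eqref{subadd} to $\Psi$ and to $\Psi_n-\Psi$ gives $-\nu(m)>-\nu(m)$. Hence $M[\Psi]=m$, and $\Psi_n\to\Psi$ in $L^2$ and in $L^{2\mu+2}$. Lower semicontinuity gives $E[\Psi]=-\nu(m)$, and then $\|\Psi_n'\|\to\|\Psi'\|$.
\end{proof}

\section{Energy minimization at given vertex values}\label{sec3}

In this section no vertex condition is imposed. We first bound $E^0$ from below in terms of the vertex values and the supremum. We then show that the bound leads to the exact infimum, and we compare this infimum with $D$.

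For $\Psi\in H^1\setminus\{0\}$ define $\ome_\Psi$ by $\sigma_{\ome_\Psi}=\|\Psi\|_\infty$.

\begin{lemma}\label{l:basic}
Let $z=\Psi(0)$. Then $S_\ome[\Psi]\ge A^-_\ome(z)$ for all $\ome\ge\ome_\Psi$, and $S_\ome[\Psi]\ge A^+_\ome(z)$ for $\ome=\ome_\Psi$.
\end{lemma}

\begin{proof}
Let $\ome\ge\ome_\Psi$. By \eqref{squares}, and since $\psi_j$ vanishes at infinity,
\[
S_\ome[\psi_j]\ge\int_0^\infty\Big|\frac d{dx}T_\ome(|\psi_j|)\Big|\,dx\ge T_\ome(|z_j|)+2\big[T_\ome(\|\psi_j\|_\infty)-T_\ome(|z_j|)\big].
\]
The bracket is nonnegative. On an edge where $\|\Psi\|_\infty$ is attained, it is at least $T_\ome(\|\Psi\|_\infty)-T_\ome(|z|_\infty)$. Summing over $j$ gives both claims.
\end{proof}

Put $R_\ome(z)=A_\ome^+(z)-d(\ome)=\sum_jT_\ome(|z_j|)-2T_\ome(|z|_\infty)$. For $M[\Psi]=m$ the lemma gives
\begin{equation}\label{lower}
E^0[\Psi]-E_\RE(m)\ge B(\ome_\Psi)+R_{\ome_\Psi}(\Psi(0)).
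\end{equation}

\begin{lemma}\label{l:R}
Let $0<a=|z|_\infty\le\sigma_\ome$ and $\tau=2T_\ome(a)/a^2$.
\begin{enumerate}[i)]
\item One has $\tau\ge\theta\sqrt\ome$ and $2R_\ome(z)\ge\tau D(z)$. If $R_\ome(z)=D(z)=0$, then $z$ is a pair.
\item If $D(z)<0$, then $R_\ome(z)\ge-T_\ome\big(\sqrt{-D(z)}\big)$.
\item One has $2|R_\ome(z)|\le\sqrt\ome|z|^2$ and $|2R_\ome(z)-\sqrt\ome D(z)|\le|z|^{2\mu+2}/\sqrt\ome$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(u)=T_\ome(\sqrt u)$ is strictly concave and $g(0)=0$. So $g(u)/u$ is strictly decreasing, and its value at $u=\sigma_\ome^2$ is $\theta\sqrt\ome/2$. Hence $2g(|z_j|^2)\ge\tau|z_j|^2$, with equality only if $|z_j|\in\{0,a\}$. This proves i).

For ii) put $u=|z|^2-a^2<a^2$. Since $g$ is subadditive,
\[
R_\ome(z)\ge g(u)-g(a^2)\ge-g(a^2-u)=-g(-D(z)).
\]
Finally, iii) follows from $0\le\sqrt\ome s^2-2T_\ome(s)\le s^{2\mu+2}/\sqrt\ome$.
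\end{proof}

\begin{proposition}\label{p:F}
For every $z\ne0$,
\begin{equation}\label{Finf}
F_m(z)=\inf\{E^0[\Psi]:\ \Psi\in H^1,\ M[\Psi]=m,\ \Psi(0)=z\}.
\end{equation}
The infimum is attained, except possibly when $\mu=2$, $m=m_\RE$ and $D(z)\le0$. In that case $F_m(z)\le0$.
\end{proposition}

\begin{proof}
For $\ome\ge\ome_z$ let $f^\pm(\ome)=A_\ome^\pm(z)-\ome m/2$, and let $G_m(\ome)$ be the maximum in \eqref{F}. By Lem.~\ref{l:basic}, every competitor in \eqref{Finf} satisfies $E^0[\Psi]\ge G_m(\ome_\Psi)\ge F_m(z)$.

By \eqref{Phi}, if $(f^\pm)'(\ome)=0$, then $\Phi^\pm_{z,\ome}$ is a competitor with energy $f^\pm(\ome)$. Outside the exceptional case, we show that $F_m(z)$ is such a critical value. By Lem.~\ref{l:R} iii) we then have $f^+\to+\infty$ as $\ome\to\infty$.

One has $f^-\le f^+$, and the two functions have the same value and the same derivative at $\ome_z$. The function $f^-$ is strictly concave and tends to $-\infty$. Let $\ome_0\ge\ome_z$ be its maximum point. Then $G_m\ge f^-(\ome_0)=G_m(\ome_z)$ on $[\ome_z,\ome_0]$, and $G_m=f^+$ on $[\ome_0,\infty)$. Thus
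\begin{equation}\label{Fmin}
F_m(z)=\min\Big\{f^-(\ome_0),\ \inf_{\ome\ge\ome_0}f^+(\ome)\Big\}.
\end{equation}
If $F_m(z)<f^-(\ome_0)$, the infimum of $f^+$ is attained at some $\ome>\ome_0$, which is a critical point. If $F_m(z)=f^-(\ome_0)$, then $(f^-)'(\ome_0)=0$. Indeed, otherwise $\ome_0=\ome_z$ and $(f^+)'(\ome_z)=(f^-)'(\ome_z)<0$, so that $F_m(z)<f^-(\ome_0)$.

In the exceptional case $f^+(\ome)=R_\ome(z)$, so $F_m(z)\le0$ by \eqref{Fmin} and Lem.~\ref{l:R} iii). Take a minimizer of mass $m'<m$, cut it off far from the vertex, and supply the missing mass by a widely spread function with disjoint support. This changes $E^0$ by an arbitrarily small amount. Hence the infimum in \eqref{Finf} is at most $G_{m'}(\ome)$, for every $\ome\ge\ome_z$. Now $G_{m'}(\ome)$ is finite and convex in $m'>0$, hence continuous. Letting $m'\to m$ we obtain \eqref{Finf}.
\end{proof}

For the rest of the section $\mu<2$ and $m=\ms(1)$. Then $K(z)$ is the minimum of $2(E^0-E_\RE(m))$ at mass $m$ and vertex value $z$.

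\begin{lemma}[Upper bound]\label{l:Kup}
There is $C>0$ such that, for all sufficiently small $z\ne0$ and $h\in\RE$,
\[
K(z)\le(1+h)D(z)+Ch^2+C|z|^{2\mu+2}.
\]
\end{lemma}

\begin{proof}
Let $\ome=(1+h)^2$. For small $z$ one has $\ome>\ome_z$ and $M[\Phi^-_{z,\ome}]<m$, so that $\ome>\ome_0$. By \eqref{Fmin}, $K(z)\le2B(\ome)+2R_\ome(z)$. Now use $B(1)=B'(1)=0$ and Lem.~\ref{l:R} iii).
\end{proof}

\begin{lemma}[Lower bound]\label{l:Klow}
Let $z\ne0$.
\begin{enumerate}[i)]
\item If $D(z)=0$, then $K(z)\ge0$, with equality only if $z$ is a pair.
\item If $D(z)>0$, then $K(z)>\eta_-D(z)$.
\item If $D(z)<0$, then $K(z)>\eta_+D(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a minimizer in \eqref{Finf} and $\ome=\ome_\Phi$. By \eqref{lower}, $K(z)\ge2B(\ome)+2R_\ome(z)$. So i) follows from Lem.~\ref{l:R} i).

Proof of ii). Write $\eta=\eta_-$. If $\theta\sqrt\ome>\eta$, use Lem.~\ref{l:R} i) again. Otherwise $\ome\le\eta^2/\theta^2$. We have
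\[
\eta|z|^2\le2\eta\|\Phi\|\|\Phi'\|\le\|\Phi'\|^2+\eta^2m,\qquad
\frac1{\mu+1}\|\Phi\|_{2\mu+2}^{2\mu+2}\le\ome m.
\]
By the definition of $\eta_-$ it follows that
\[
K(z)\ge\eta|z|^2+m\Big(\frac1\gamma-\eta^2-\frac{\eta^2}{\theta^2}\Big)=\eta|z|^2>\eta D(z).
\]

Proof of iii). Write $\eta=\eta_+$ and $s=\sqrt{-D(z)}$. By Lem.~\ref{l:R} ii),
\[
\frac12\big(K(z)-\eta D(z)\big)\ge B(\ome)-\int_0^st\Big(\sqrt{\ome-\frac{t^{2\mu}}{\mu+1}}-\eta\Big)dt .
\]
If $\ome\le\eta^2$, the integral is negative and we are done. If $\ome>\eta^2$, the integral is largest for $s=\sigma_{\ome-\eta^2}$, where the integrand vanishes. Call this largest value $\rho(\ome)$. Since $\rho(\ome)\to0$ as $\ome\downarrow\eta^2$, and $B(\eta^2)\ge0$, it suffices to prove $\rho'<B'$ on $(\eta^2,\infty)$. With $b=\eta/\sqrt\ome\in(0,1)$, formula \eqref{tailmass} gives
\[
\rho'(\ome)=\frac{c_\mu}2\,\ome^{\frac1\mu-\frac12}J(b),\qquad
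B'(\ome)=c_\mu\,\ome^{\frac1\mu-\frac12}J(0)\Big(1-(b/\eta)^{\frac{2-\mu}\mu}\Big).
\]
If $\mu\le1$, then $\eta=1$ and the integrand of $J$ is nonincreasing, so
\[
J(b)\le(1-b)J(0)\le\big(1-b^{\frac{2-\mu}\mu}\big)J(0).
\]
If $\mu>1$, then $(b/\eta)^{\frac{2-\mu}\mu}<1/2$ and $J(b)<J(0)$. In both cases $\rho'<B'$.
\end{proof}

\section{Constrained energy minimization}\label{sec4}

\subsection{Subcritical nonlinearity}

Let $\mu<2$. The Gagliardo--Nirenberg inequalities
\[
\|\Psi\|_{2\mu+2}^{2\mu+2}\le c\|\Psi'\|^\mu\|\Psi\|^{\mu+2},\qquad|\Psi(0)|^2\le2\|\Psi\|\|\Psi'\|
\]
show that a set on which $M$ and $E$ are bounded above is bounded in $H^1$.

\begin{lemma}\label{l:crit}
A ground state of mass $m$ exists if and only if there is $\Psi\in\EE$ with $M[\Psi]=m$, $\Psi(0)\ne0$ and $E[\Psi]\le E_\RE(m)$. If $-\nu(m)<E_\RE(m)$, every minimizing sequence has a subsequence converging in $H^1$.
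\end{lemma}

\begin{proof}
Let $-\nu(m)<E_\RE(m)$ and let $\Psi_n$ be minimizing. If $\Psi_n(0)\to0$, then \eqref{lower} and Lem.~\ref{l:R} iii) give $\liminf E[\Psi_n]\ge E_\RE(m)$, which is false. So Lem.~\ref{l:comp} applies. If instead $-\nu(m)=E_\RE(m)$, a function as in the statement is itself a ground state. The converse follows from \eqref{upper} and Lem.~\ref{l:shape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sub}]
Proof of i). The map $\Phi\mapsto\Psi=\ka^{1/\mu}\Phi(\ka\,\cdot)$ preserves $\EE$ and sends mass $\ms(1)$ to mass $\ms(\ka)$. Moreover
\begin{equation}\label{scaling}
E[\Psi]-E_\RE(\ms(\ka))=\ka^{2/\mu}\Big(\ka\big(E^0[\Phi]-E_\RE(\ms(1))\big)+\frac12Q(\Phi(0))\Big).
\end{equation}
By Lem.~\ref{l:crit} and Prop.~\ref{p:F}, a ground state of mass $\ms(\ka)$ exists if and only if $\ka K(z)+Q(z)\le0$ for some $z\in X\setminus\{0\}$. This is \eqref{exact}. The conditions in \eqref{exact} are affine in $\ka$, so $\II$ is an interval.

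Proof of ii). Let $\ka\notin\LL$, and take $z\in X$ with $\ka D(z)+Q(z)<0$. Lem.~\ref{l:Kup} with $h=0$ gives
\begin{equation}\label{neg}
\ka K(sz)+Q(sz)<0\qquad\text{for small }s>0.
\end{equation}
Hence $\II\subset\LL$.

If $z\in X$ is a pair with $Q(z)\le0$, normalize it by $|z|_\infty=\sigma_1$. Then $\Phi^-_{z,1}$ consists of two half solitons, so $K(z)\le0$ and $\II=\emptyset$.

Now let the vertex be not permeable, let $\eta_\pm\ka\in\LL$, and let $z\in X\setminus\{0\}$. If $D(z)\ne0$, Lem.~\ref{l:Klow} gives $\ka K(z)+Q(z)>\eta\ka D(z)+Q(z)\ge0$, with $\eta=\eta_-$ or $\eta_+$. If $D(z)=0$, then $Q(z)\ge0$ and $K(z)\ge0$. They cannot both vanish, since $z$ would be a pair with $Q(z)=0$. Thus $\ka\in\II$.

Proof of iii). Let $\ka\in\LL$, $\ka\ge\ka_0$, and $z\in X\setminus\{0\}$. If $K(z)\ge0$, then $\ka K(z)+Q(z)\ge\ka_0K(z)+Q(z)>0$. If $K(z)<0$, Lem.~\ref{l:Klow} gives first $D(z)<0$ and then $K(z)>D(z)$. Again $\ka K(z)+Q(z)>0$, and so $\ka\in\II$.

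Proof of iv). We may assume $\II\ne\emptyset$, so that the vertex is not permeable. Let $\ka\in(0,\infty)$ be an endpoint of $\LL$, and take $z$ from Lem.~\ref{l:lin}. Lem.~\ref{l:Kup} with $h=-s^2D(z)/(2C)$ gives
\[
\ka K(sz)+Q(sz)\le-\frac{\ka D(z)^2}{4C}\,s^4+O(s^{2\mu+2}).
\]
Since $\mu>1$, this is negative for small $s$. The strict inequality persists for nearby $\ka$. So the closure of $\II$ in $(0,\infty)$ lies in the interior of $\LL$.

To prove that $\II$ is open, suppose that $\ka_n\to\ka\in\II$ with $\ka_n\notin\II$. Choose $z_n\in X\setminus\{0\}$ with $\ka_nK(z_n)+Q(z_n)\le0$, and let $\Phi_n$ attain $F_{\ms(1)}(z_n)$. By \eqref{scaling} and the Gagliardo--Nirenberg inequalities, $\Phi_n$ is bounded in $H^1$. Since $\ka\in\II$, we have $-\nu(\ms(\ka))=E_\RE(\ms(\ka))$, so the functions $\ka^{1/\mu}\Phi_n(\ka\,\cdot)$ form a minimizing sequence. There is no ground state, hence $z_n\to0$ by Lem.~\ref{l:comp}.

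It follows that $\limsup K(z_n)\le0$. Put $\ome_n=\ome_{\Phi_n}$. By \eqref{lower} and Lem.~\ref{l:R} iii), $B(\ome_n)\to0$. Therefore $\ome_n\to1$, and the numbers $\tau_n$ of Lem.~\ref{l:R} tend to $1$. For large $n$ the point $\ka_n\tau_n$ is interior to $\LL$, and
\[
0\ge\ka_nK(z_n)+Q(z_n)\ge2\ka_nR_{\ome_n}(z_n)+Q(z_n)\ge\ka_n\tau_nD(z_n)+Q(z_n)\ge0.
\]
The affine function $t\mapsto tD(z_n)+Q(z_n)$ is nonnegative on $\LL$ and vanishes at an interior point. So $D(z_n)=Q(z_n)=0$, and then $R_{\ome_n}(z_n)=0$. By Lem.~\ref{l:R} i), $z_n$ is a pair. Thus the vertex is permeable, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pos}]
Since $Q\ge0$, $\ka\in\LL$ implies $(0,\ka]\subset\LL$. This gives the form of $\LL$, and Th.~\ref{t:sub} ii) yields
\[
\{\ka>0:\ \eta_+\ka\le\ell\}\subset\II\subset\LL .
\]
In the cases listed in i) we get $\II=\LL$, and we conclude by Lem.~\ref{l:lin}. In case ii), Th.~\ref{t:sub} iv) gives $\II=(0,\tilde\ka)$ with $\ell/\eta_+<\tilde\ka<\ell$. Finally $\ms(\ell/\eta_+)=\ms(\ell)/2$.
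\end{proof}

\subsection{Critical nonlinearity}

For $\mu=2$ one has $A^+_\ome(z)=\ome A_1^+(\ome^{-1/4}z)$ and $d(1)=m_\RE/2$. The dilation $\Psi_\la=\la^{1/2}\Psi(\la\,\cdot)$ preserves the mass, and
\begin{equation}\label{dil}
E[\Psi_\la]=\la^2E^0[\Psi]+\frac\la2\,Q(\Psi(0)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:crit}]
The bounds on $m_X$ follow from $A_1^+\ge d(1)/2$ and $A_1^+(0)=d(1)$. By Lem.~\ref{l:R} i) and iii), $m_X=m_\RE$ if and only if $D\ge0$ on $X$. The best constant in $|z_j|^2\le c|z|^2$ on $X$ is $P_{jj}$, so this means $\max_jP_{jj}\le1/2$. In the same way, $\max_jP_{jj}<1/2$ implies that $\LL$ is unbounded.

Lem.~\ref{l:basic} gives, for $\Psi\in\EE$ of mass $m$ and $\ome=\ome_\Psi$,
\begin{equation}\label{critlow}
E^0[\Psi]\ge\ome\Big(A_1^+\big(\ome^{-1/4}\Psi(0)\big)-\frac m2\Big)\ge\frac\ome2(m_X-m).
\end{equation}
We claim that, if $z\ne0$ attains \eqref{mX}, then
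\begin{equation}\label{opt}
M[\Phi^+_{z,1}]=m_X,\qquad E^0[\Phi^+_{z,1}]=0.
\end{equation}
Let $p(t)=A_1^+(tz)$. If $|z|_\infty<\sigma_1$, then $p'(1)=0$. If $|z|_\infty=\sigma_1$, minimality gives $p'(1)\le0$, while $T_1'(\sigma_1)=0$ gives $p'(1)=\sum_j|z_j|T_1'(|z_j|)\ge0$. So $p'(1)=0$ in both cases. Since $A_\ome^+(z)=\ome p(\ome^{-1/4})$, the claim follows from \eqref{Phi}.

Let $m>m_X$. There is $\Psi\in\EE$ of mass $m$ with $E^0[\Psi]<0$. If $m_X<m_\RE$, take a multiple of the function in \eqref{opt}. If $m_X=m_\RE$, take a suitable compactly supported function on one edge. Letting $\la\to\infty$ in \eqref{dil} proves i).

Let $m\le m_X$ and $\Lambda\ge0$. By \eqref{critlow} and \eqref{dil}, $\nu(m)=0$. So a ground state is a function of mass $m$ with $E^0[\Psi]=Q(\Psi(0))=0$. By \eqref{critlow}, this requires that $m=m_X$ and that $\ome_\Psi^{-1/4}\Psi(0)$ attain \eqref{mX}. This vector lies in $\ker\Lambda$, and it is nonzero by Lem.~\ref{l:shape}. The converse is given by \eqref{opt}. This proves iii) and the necessity in ii).

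From now on $m\le m_X$ and $\Lambda$ has a negative eigenvalue. Taking $\la$ small in \eqref{dil} shows that $\nu(m)>0$. We claim that $\ome_\Psi$ is bounded on $\{M=m,\ E<0\}$ if $m<m_X$, and also if $\LL$ is unbounded. In the first case this follows from \eqref{critlow} and $|\Psi(0)|^2\le N\sqrt{3\ome_\Psi}$. In the second case $D\ge0$ on $X$, so \eqref{lower} and Lem.~\ref{l:R} i) give
\[
2E[\Psi]\ge\theta\sqrt{\ome_\Psi}\,D(\Psi(0))+Q(\Psi(0)),
\]
which is nonnegative as soon as $\theta\sqrt{\ome_\Psi}\in\LL$.

In these two cases a minimizing sequence is bounded in $L^\infty$, hence in $H^1$, and $\nu(m)<\infty$. Its vertex values do not tend to zero, because $E^0\ge0$ and $\nu(m)>0$. Lem.~\ref{l:comp} gives a ground state. This completes ii) and proves the last sentence of iv).

It remains to prove the criterion in iv). By \eqref{Finf}, \eqref{critlow} and dilation, $F_m$ is nonnegative on $X\setminus\{0\}$ and homogeneous of degree $4$. Minimizing $F_m+Q/2$ along rays we find
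\[
\nu(m)=\sup\Big\{\frac{Q(z)^2}{16F_m(z)}:\ z\in X,\ Q(z)<0\Big\}.
\]
If $\Psi$ is a ground state, the supremum is finite and attained at $\Psi(0)$. Conversely, suppose that it is finite and attained. Then $F_m(z)+Q(z)/2=-\nu(m)$ for some $z\in X$ with $F_m(z)>0$. By Prop.~\ref{p:F}, the infimum \eqref{Finf} is attained for this $z$, and the minimizer is a ground state.
\end{proof}

\subsection{Orbital stability}

We follow the argument of Cazenave and Lions \cite{CL}, localized near $\MM$. For stability in situations where minimizing sequences may escape to infinity, see also \cite{CN}.

\begin{proof}[Proof of Corollary \ref{c:stab}]
Let $\MM$ be compact. By Lem.~\ref{l:shape}, the vertex values are bounded away from zero on $\MM$, and hence on its closed $\varepsilon$-neighborhood for small $\varepsilon$. If stability failed, continuity in time and the conservation laws would give, for some such $\varepsilon$, functions $\Psi_n$ at distance exactly $\varepsilon$ from $\MM$ with $M[\Psi_n]\to m$ and $E[\Psi_n]\to-\nu(m)$. This contradicts Lem.~\ref{l:comp}. In Th.~\ref{t:delta} the set $\MM$ is a circle, so it is compact.

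Let $\mu<2$ and let the vertex be not permeable. The set $Z$ of those $\ka>0$ for which $\ka K+Q\ge0$ on $X\setminus\{0\}$ is an interval, and $Z\subset\LL$ by \eqref{neg}. If $\ka\notin Z$, then $\MM$ is compact by Lem.~\ref{l:crit}. If $\ka$ is interior to $Z$ and $\ka\notin\II$, there is $z\in X\setminus\{0\}$ with $K(z)=Q(z)=0$. Then $D(z)\ge0$, and $z$ is a pair by Lem.~\ref{l:Klow}, which is excluded. So only the endpoints of $Z$ can be exceptions.
\end{proof}

\section{The $\delta$ vertex and other examples}\label{sec5}

\begin{proof}[Proof of Theorem \ref{t:delta}]
Here $Q(z)=-|\al||z_1|^2$ and $D(z)=(N-2)|z_1|^2$. Hence $\LL=[\frac{|\al|}{N-2},\infty)$, and $X$ contains no pair.

By Lem.~\ref{l:shape}, a ground state consists, up to a phase, of $N$ equal tails. Let $a$ be their vertex value and let $b$ be as in \eqref{tailmass}. The vertex condition reads $NT_\ome'(a)=|\al|a$, that is, $b=|\al|/(N\sqrt\ome)$. This defines the $N$-tail state $\Psi^b$, $b\in(0,1)$. Its mass is
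\[
M[\Psi^b]=Nc_\mu\Big(\frac{|\al|}{Nb}\Big)^{\frac{2-\mu}\mu}J(b).
\]
This is strictly decreasing in $b$, so the ground state is unique up to a phase. For $\mu=2$ the theorem now follows from Th.~\ref{t:crit}, since $P_{jj}=1/N<1/2$.

Let $\mu<2$. Then $m=M[\Psi^b]$ ranges over $(0,\infty)$. By Lem.~\ref{l:crit}, a ground state of mass $m$ exists if and only if
\begin{equation}\label{compare}
E[\Psi^b]\le E_\RE(m).
\end{equation}
This is a closed condition on $m$. Hence Th.~\ref{t:sub} i) and ii) give $\II=(\ka_c,\infty)$ for some $\ka_c\in(0,\infty)$. By continuity, equality holds in \eqref{compare} at $m=\ms(\ka_c)$.

There is no other case of equality. Indeed, take $z\in X\setminus\{0\}$ with $\ka_cK(z)+Q(z)\le0$. Since $Q(z)<0$, we have $\ka K(z)+Q(z)<0$ for all $\ka<\ka_c$. So $E[\Psi^b]=-\nu(m)<E_\RE(m)$ for $m<\ms(\ka_c)$.

We now compute the two sides of \eqref{compare}. The homogeneity $T_{\la^2\ome}(\la^{1/\mu}a)=\la^{1+2/\mu}T_\ome(a)$, together with \eqref{tailmass} and the vertex condition, gives $(2+\mu)NT_\ome(a)=\mu\ome m+|\al|a^2$. Therefore
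\[
E[\Psi^b]=NT_\ome(a)-\frac{\ome m}2-\frac{|\al|a^2}2
=-\frac{\ome m}{2\gamma}\Big(1+\frac{\mu^2}{2-\mu}\frac{b(1-b^2)^{1/\mu}}{J(b)}\Big).
\]
On the other hand, solving $\ms(\ka)=m$ for $\ka$ we get
\[
E_\RE(m)=-\frac{\ka^2m}{2\gamma}=-\frac{\ome m}{2\gamma}\Big(\frac{NJ(b)}{2J(0)}\Big)^{\frac{2\mu}{2-\mu}}.
\]
Thus \eqref{beq} is the case of equality in \eqref{compare}. It has exactly one solution, and $m_c=\ms(\ka_c)$.

Testing with a multiple of the linear bound state $e^{-|\al|x/N}(1,\dots,1)$ gives $-\nu(m)<-\al^2m/(2N^2)$. The right-hand side equals $E_\RE(m)$ for $m=\ms(\sqrt\gamma|\al|/N)=\gamma^{\frac{2-\mu}{2\mu}}m^*$. So this mass is strictly smaller than $m_c$.

Finally, for $\mu=1$ one has $J(b)=1-b$ and $b=2|\al|/(m+2|\al|)$. Equation \eqref{beq} becomes $(N^2-4)m^2-24|\al|m-48\al^2=0$, whose positive root is \eqref{cubic}.
\end{proof}

In the following remarks $\mu<2$.

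\begin{remark}[Scale invariant vertices]
If $\Lambda=0$, then $r_j=2P_{jj}-1$. By Th.~\ref{t:sub} ii), ground states exist for every mass if $\max_jP_{jj}>1/2$ or if $X$ contains a pair. Otherwise they exist for no mass.
\end{remark}

\begin{remark}[Weighted $\delta$ and $\delta'$ vertices]
Let $X=\CO v$ with $|v|=1$, and $\Lambda=\la>0$. For $\mu\le1$, Cor.~\ref{c:pos} shows that a ground state of mass $\ms(\ka)$ exists if and only if $\ka(2|v|_\infty^2-1)>\la$.

The $\delta'$ vertex has $X=\CO^N$ and $Q(z)=\beta^{-1}|\sum_jz_j|^2$. For $N\ge2$ it is permeable, since $Q(e_1-e_2)=0$. So it has ground states of every mass, for either sign of $\beta$. For $N=2$ see \cite{ANV,ABG}.
\end{remark}

\begin{remark}[A bounded window]\label{r:window}
Let $N\ge3$, $X=\CO^N$ and $\Lambda=-\Pi+\la(1-\Pi)$, where $\Pi$ is the orthogonal projection onto $\CO(1,\dots,1)$ and $\la>2/(N-2)$. A pair satisfies $|\Pi z|^2\le2|z|^2/N$, hence $Q(z)>0$. So the vertex is not permeable. For $\ka>1$,
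\[
r_j(\ka)=\frac{2\ka}{N(\ka-1)}+\frac{2(N-1)\ka}{N(\ka+\la)}-1.
\]
Thus $\LL$ is a bounded subset of $(1,\infty)$, and for large $\la$ it contains any given compact subset of $(\frac N{N-2},\infty)$. By Th.~\ref{t:sub} ii), for large $\la$ the interval $\II$ has nonempty interior and is bounded away from $0$ and $\infty$. Ground states then exist for small masses and for large masses, but not in between.
\end{remark}

\end{document}
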